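\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Origin and limits of collinear resonances in weak turbulence of gravity-capillary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near the gravity-capillary crossover, the measured bicoherence has a crest on the curve of collinear 3-wave resonances. This has been read as the sign of a 1D mechanism whose selection is unexplained. By computing the bispectrum at leading order in the wave amplitude, we show that the crest is a square root singularity which is present even in an isotropic field. We obtain its height, width and phase, and we relate the energy transfer to the signal of a single gauge. Furthermore we prove that the kinetic equation does not select a 1D state. Only oblique triads can replenish the ripples above 10~Hz. A narrow beam with a finite share of its energy above 20~Hz spreads exponentially once nonlinearity overcomes viscosity, whatever the forcing.
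\end{abstract}

\maketitle

Weakly nonlinear random waves exchange energy through resonances. The Weak Turbulence Theory (WTT) describes this exchange by a kinetic equation for the spectrum~\cite{ZLF,Naz}, in which the dispersion relation fixes the geometry of the interactions. On deep water, gravity waves have no 3-wave resonance, and capillary waves have resonances whose wave vectors form a true triangle. The crossover between them is special because the triangle can become flat, so that three waves traveling in the same direction resonate~\cite{McG,Simmons}. The simplest example is that of Wilton ripples, near 10 and 20~Hz~\cite{Wilton}.

Aubourg and Mordant~\cite{AM15} measured the bicoherence of a nearly isotropic wave field in this range. They found a crest of finite width on the curve of collinear resonances. They also found correlations where no exact resonance exists, between a long wave and two short ones or among gravity waves. They concluded that the interaction is quasi 1D and left open the reason for this selection. Later experiments confirmed the crest and suggested that weak dispersion lets parallel wave packets interact for a longer time~\cite{AM16,HM}. Hassaini and Mordant~\cite{HM} added that oblique triads are more numerous and probably redistribute energy in angle. To our knowledge these suggestions have remained qualitative. On the theoretical side, nearly collinear triads are prominent in computed transfer rates~\cite{VL}. The strictly 1D kinetic equation is now known to be locally well posed~\cite{DIP}, and kinetic simulations of capillary waves retain a strong anisotropy along the cascade~\cite{KK}. In this letter, we derive the crest from the equations of motion and show that it requires no selection of directions. We then prove that a collinear state cannot sustain itself in developed weak turbulence.

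We consider deep water, in units where gravity and the ratio of surface tension to density equal one. The dispersion relation is $\omega^2=k+k^3$. The phase velocity is $c=\omega/k$, the group velocity is $v=d\omega/dk$ and the viscous damping rate is $\gamma=2\nu k^2$. The elevation and the surface potential are written
$\eta=\sum a_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}/\sqrt{2c}+\mathrm{c.c.}$ and
$\psi=-i\sum\sqrt{c/2}\,a_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}+\mathrm{c.c.}$
The cubic energy density is $\frac12\eta[|\nabla\psi|^2-(|\nabla|\psi)^2]$. For $\mathbf k_1=\mathbf k_2+\mathbf k_3$, its coefficient of $a_1^\star a_2a_3$ is~\cite{Simmons,ZLF}
\begin{equation}
V=\frac{J}{\sqrt{8c_1c_2c_3}},\quad
J=2\omega_2\omega_3-\sum_{i<j}\omega_i\omega_j(1-\cos\theta_{ij}),
\label{V}
\end{equation}
where $\theta_{ij}$ is the angle between $\mathbf k_i$ and $\mathbf k_j$. We write $\theta=\theta_{23}=\theta_{12}+\theta_{13}$ and $\Delta=\omega_1-\omega_2-\omega_3$. The action spectrum $n(\mathbf k)$ is normalized so that the energy is $E=\int\omega n\,d^2k$. For any test function $\xi(\mathbf k)$, the kinetic equation reads~\cite{ZLF,VL}
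\begin{multline}
\int\xi\,\partial_tn\,d^2k=\int\xi\,(F-2\gamma n)\,d^2k\\
+\int(n_2n_3-n_1n_2-n_1n_3)(\xi_1-\xi_2-\xi_3)\,d\mu,
\label{kin}
\end{multline}
with $d\mu=\pi V^2\delta(\Delta)\,d^2k_2\,d^2k_3$. The forcing $F(\mathbf k,t)\ge0$ is arbitrary.

We first collect some properties of the resonances. For $a,b>0$, let $S=a+b$ and $P=ab$. The difference $\omega(S)^2-[\omega(a)+\omega(b)]^2=P[3S-2c(a)c(b)]$ has the sign of
\begin{equation}
Q(a,b)=(9P-4)S^2-4(1-P)^2 .
\end{equation}
The equation $Q=0$ is the known condition for collinear resonance (see~\cite{McG} and the detailed study in~\cite{DIP}). Since $k_1\le k_2+k_3$, any resonant triad has $Q(k_2,k_3)\ge0$, with equality only if it is collinear. Hence
\begin{equation}
k_2k_3>4/9 .
\label{49}
\end{equation}
Since $k_1-k_2\le k_3$, we also have $Q(k_2,k_1-k_2)\ge0$. But $S^2<2$ implies $P<1/2$ and $Q<0$. Thus $k_1\ge\sqrt2$, and the larger of $k_2$ and $k_3$ is at least the Wilton wavenumber $k_W=1/\sqrt2$. If both exceed $k_W$, then $P>1/2$ and $S^2\ge4P$ give $Q\ge4(2P-1)(4P+1)>0$, so the triad is oblique.

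The angles are constrained too. As $\omega/k^2$ decreases, resonance implies $k_1^2>k_2^2+k_3^2$, that is $\theta<90^\circ$. Suppose that $k_2\ge k_3$. The function $\omega$ is convex for $k\ge k_W$, because $\omega''$ has the sign of $3k^4+6k^2-1$. Therefore $v_2(k_1-k_2)<\omega_3<v_1(k_1-k_2)$. With $k_3\cos\theta\le k_1-k_2\le k_3$ this gives
\begin{equation}
v_2\cos\theta<c_3<v_1\qquad(k_2\ge k_3).
\label{cos}
\end{equation}
It follows that $v_1$ exceeds both $v_2$ and $v_3$, by convexity for a wavenumber above $k_W$, and because $v<c$ for one below. Now fix $\mathbf k_2$, of any size, and let $(x,y)$ be the components of $\mathbf k_3$ along and across it. At resonance
\begin{equation}
\partial_x\Delta=v_1\cos\theta_{12}-v_3\cos\theta\ge(v_1-v_3)\cos\theta_{12}>0 .
\label{jac}
\end{equation}
The resonant curve is thus smooth, and it meets each line $y=\mathrm{const}\ne0$ at most once. Finally, at resonance (\ref{V}) can be rewritten as
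\begin{multline}
J=\omega_2\omega_3\cos\theta+\omega_1\omega_3\cos\theta_{13}-\omega_3^2\\
-\omega_1\omega_2(1-\cos\theta_{12}),
\label{J}
\end{multline}
and likewise with the indices 2 and 3 exchanged.

To interpret the measurements, we study the bispectrum of the elevation at one point. With $\eta(t)=\int\hat\eta(\omega)e^{-i\omega t}d\omega$, it is defined by
\begin{equation}
\langle\hat\eta^\star(\omega_1)\hat\eta(\omega_2)\hat\eta(\omega_3)\rangle
=\mathcal B(\omega_2,\omega_3)\,\delta(\omega_1-\omega_2-\omega_3).
\end{equation}
The bicoherence of~\cite{AM15} is $|\mathcal B|$ divided by a smooth function of the frequencies, because the factors that come from using $\partial_t\eta$ cancel in the normalization. We follow the expansion of Hasselmann {\it et al.}~\cite{HMM}, keeping the damping, and work at the lowest order $n^2$. The linear field is Gaussian and is maintained by a white noise. Its spectrum $n$ is smooth and vanishes outside an annulus, but its angular dependence is arbitrary.

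Let $k_j$ be the wavenumber of a free wave of frequency $\omega_j$, and let $\mathbf p_1=\mathbf p_2+\mathbf p_3$ be integration variables. A mode responds at frequency $\omega_j$ through $G_j=[\omega(p_j)-\omega_j-i\gamma(p_j)]^{-1}$, and its line shape is $\rho_j=\mathrm{Im}\,G_j/\pi$. We correlate the second order response of each wave with the two waves that drive it, and obtain
\begin{multline}
\mathcal B=\mathcal B_0-\int U\big[G_1^\star\rho_2\rho_3n_2n_3+G_2\rho_1\rho_3n_1n_3\\
+G_3\rho_1\rho_2n_1n_2\big]d^2p_2\,d^2p_3 .
\label{B}
\end{multline}
Here $U=J/(8c_1c_2c_3)$ and the $n_j$ are evaluated at the $\mathbf p_j$. The remainder $\mathcal B_0$ gathers the terms in which some factor belongs to the negative frequency branch. Such a $G$ is bounded and real up to $O(\nu)$, and such a $\rho$ is $O(\nu)$. Moreover $\int|G_j|d^2p_j=O(|\ln\nu|)$ on bounded sets. Thus $\mathcal B_0$ is bounded and $\mathrm{Im}\,\mathcal B_0=O(\nu|\ln\nu|)$.

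The position in the frequency plane is measured by $D=k_2+k_3-k_1$. Exact resonances exist for $D\ge0$ and are collinear for $D=0$. Let $\delta k_j=\gamma_j/v_j$ be the width of each wave in wavenumber, and let $\delta k=\sum_j\delta k_j$. Near any compact arc of the collinear curve, and uniformly as $D$ and $\nu$ go to zero, we find
\begin{equation}
\mathcal B=\frac{i\pi k_2k_3\sqrt{2k_1k_2k_3}}{4c_1v_1v_2v_3}\,
\frac{\mathcal I}{\sqrt{D+i\,\delta k}}+O(1),
\label{crest}
\end{equation}
where $\mathcal I=\int_0^{2\pi}(n_2n_3-n_1n_2-n_1n_3)\,d\varphi$ and the three spectra are taken in the same direction $\varphi$.

To derive (\ref{crest}), consider the first term of the integral in (\ref{B}). We fix $p_2\simeq k_2$, $p_3\simeq k_3$ and the direction of $\mathbf p_2$, and we integrate over $\theta$. Up to a bounded remainder, $G_1^\star=1/[v_1(p_1-k_1+i\delta k_1)]$, which is large only near $\theta=0$. There we use the smooth variable $t\simeq\theta$ defined by $p_1=p_2+p_3-bt^2$, with $b=p_2p_3/[2(p_2+p_3)]$. For a smooth function $u$ of compact support, uniformly in $\mathrm{Im}\,z>0$,
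\begin{equation}
\int\frac{u(t)\,dt}{z-bt^2}=-\frac{i\pi u(0)}{\sqrt{bz}}+O(1).
\end{equation}
In our case $z=p_2+p_3-k_1+i\delta k_1$. Each $\rho_j$ is $1/v_j$ times a normalized Lorentzian in $p_j-k_j$ of half width $\delta k_j$, with a relative error $O(p_j-k_j)$. Errors of this type, and the far tails of the lines, contribute $O(\nu^{1/2}|\ln\nu|)$. The function $z^{-1/2}$ is analytic and bounded for $\mathrm{Im}\,z\ge\delta k_1$. By the Poisson formula, averaging over the two Lorentzians therefore replaces $z$ by $D+i\delta k$. The Jacobian is $k_2k_3$, and $U=k_2k_3/(4c_1)$ on the collinear curve. This gives the $n_2n_3$ part of (\ref{crest}).

In the second term we set $p_2=p_1-p_3+b't^2$ with $b'=p_1p_3/[2(p_1-p_3)]$. Then $G_2\simeq-1/[v_2(z-b't^2)]$ with $z=k_2-p_1+p_3+i\delta k_2$, so the sign is reversed. The prefactor is unchanged, since $k_1k_3/\sqrt{b'}$ and $k_2k_3/\sqrt b$ both equal $\sqrt{2k_1k_2k_3}$ on the curve. The third term follows by symmetry.

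Equation (\ref{crest}) accounts for the observed crest. The bicoherence varies as $(D^2+\delta k^2)^{-1/4}$, so it peaks on the collinear curve and rises above the rest of the map by a factor of order $\delta k^{-1/2}$. It extends equally on both sides, although exact resonances exist on one side only. Its edges are lines of constant $|D|$, which are the lines drawn empirically in~\cite{AM15}. None of this requires anisotropy. The crest arises because $|\mathbf k_2+\mathbf k_3|$ is stationary at $\theta=0$, so that a whole range of angles is mapped onto almost the same frequencies. It is a singularity of the van Hove type~\cite{vH}, related to the familiar inverse area of the triangle in isotropic kinetic equations~\cite{ZLF}. Two further predictions follow. The phase of $\mathcal B$ turns by $90^\circ$ across the crest, and the crest disappears at equilibrium, where $n\propto1/\omega$ and $\mathcal I=0$.

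The energy transfer is contained in that phase. Let $R(\omega_2,\omega_3)$ be the density in the frequency plane of $(n_2n_3-n_1n_2-n_1n_3)\,d\mu$. It is the net rate at which waves 2 and 3 merge, and the power passed to wave 1 is $\omega_1R$. From (\ref{B}),
\begin{multline}
\mathrm{Im}\,\mathcal B=\pi\int U\rho_1\rho_2\rho_3\,(n_2n_3-n_1n_2-n_1n_3)\,d^2p_2\,d^2p_3\\
+O(\nu|\ln\nu|).
\end{multline}
As $\nu\to0$ the $\rho_j$ become Dirac functions. For $D>0$ the two frequencies then fix the shape of the triangle, and hence $J$. Since $V^2=JU$, we get
\begin{equation}
R(\omega_2,\omega_3)=J(\omega_2,\omega_3)\;\mathrm{Im}\,\mathcal B(\omega_2,\omega_3).
\label{R}
\end{equation}
Relations of this kind are used for shoaling waves, which are nearly unidirectional~\cite{Herbers}. Here (\ref{R}) holds for any angular distribution, so that one gauge is enough. For $D<0$ one of the three lines is always off its peak, and $\mathrm{Im}\,\mathcal B$ vanishes with $\nu$ while the real part in general does not. The nonlocal and gravity wave correlations of~\cite{AM15} lie in this region. In the limit of narrow lines such correlations describe bound waves, as was noted for gravity waves in~\cite{Campagne}. Their modulus is therefore no measure of a transfer.

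The rate $R$ shares the $D^{-1/2}$ singularity, but this singularity disappears when the angle is used as a variable. By (\ref{jac}), for a bounded spectrum, the partners of a given wave with $\theta<\theta_0$ contribute only $O(\theta_0)$ to its transfer. What remains is a finite preference for small angles, as seen in the wave vector correlations of~\cite{AM16}.

This preference can be computed for the nonlocal resonances. Take a long wave, $k_3\to0$, among isotropic ripples with $n\propto k^{-s}$. Its damping rate is $\Lambda=2\pi\int V^2(n_2-n_1)\delta(\Delta)\,d^2k_2$. At fixed $\theta$, resonance gives $v_2\cos\theta\simeq c_3$, that is $k_2\simeq4/(9k_3\cos^2\theta)$. Equation (\ref{J}) gives $V^2\simeq\frac12k_2^2k_3\omega_3\cos^2\theta$. We also have $n_2-n_1\simeq sn_2k_3\cos\theta/k_2$ and $\int\delta(\Delta)k_2dk_2\simeq2k_2^2/\omega_3$. Hence
\begin{equation}
\frac{d\Lambda}{d\theta}\simeq2\pi s\,k_3^2k_2^3n_2\cos^3\theta\;\propto\;\cos^{2s-3}\theta .
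\end{equation}
For the capillary cascade, $s=17/4$~\cite{ZLF}, the half width at half maximum is $28^\circ$.

Oblique triads are in fact indispensable. We call ripples the waves with $k>k_W$, which on water means above the Wilton frequency $\omega_W/2\pi\simeq10$~Hz, and we take for $\xi$ in (\ref{kin}) their indicator function. By the properties above, $\xi_1-\xi_2-\xi_3$ equals $-1$ when waves 2 and 3 are both ripples. It vanishes for all other triads, except the Wilton triad itself. If the ripples are not forced directly, every stationary state thus obeys
\begin{equation}
-\iint_{\omega_2,\,\omega_3>\omega_W}R\,d\omega_2\,d\omega_3=2\int_{k>k_W}\gamma n\,d^2k .
\label{sum}
\end{equation}
This quadrant contains no collinear triad. Collinear resonances can raise the frequency of a ripple but cannot create one. Within (\ref{kin}), all the ripple action lost to viscosity is replaced by oblique splitting.

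It remains to ask whether the spectrum itself could contract onto a line, or stay there if the forcing is unidirectional. The waves would then have only collinear partners. A single wave train is known to be unstable to its decay products~\cite{Has67}, and the same holds for random pumps in linearized kinetic equations~\cite{Gallet}. A broad spectrum, however, also scatters the growing waves and could carry them away. We now give a statement that includes this effect and involves no linearization.

Choose any axis, let $\varphi$ be the angle of $\mathbf k$ to it, and define the transverse energy $E_\perp=\int\omega n\sin^2\!\varphi\,d^2k$. Let $E_I$ be the energy in a band $I=\{k_a\le k\le k_b\}$ with $k_a>\sqrt2$, which on water means above about 20~Hz.

{\it For every such band and every $\epsilon>0$, there are positive constants $\kappa$ and $C$ and a compact set $\mathcal K$ away from the axis, depending only on $I$ and $\epsilon$, with the following property. For any $F\ge0$ and $\nu\ge0$, every positive solution of (\ref{kin}) with finite energy on $[0,T]$ satisfies
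\begin{equation}
\ln\frac{CE_\perp(T)}{n_0}\ge\kappa\int_0^T\big[E_I-\epsilon E-C(E_\perp+\nu)\big]dt,
\label{main}
\end{equation}
where $n_0>0$ is any lower bound on $\mathcal K$ for the initial spectrum. Every positive stationary solution with finite energy satisfies
\begin{equation}
E_I\le\epsilon E+C(E_\perp+\nu).
\label{stat}
\end{equation}}

The proof localizes the entropy $\int\ln n\,d^2k$, in the way that Barta's inequality bounds an eigenvalue from a positive solution~\cite{Barta}. We put $\xi=f^2/n$ in (\ref{kin}), with
\begin{equation}
f(\mathbf k)=h(k_y)\,\chi(k).
\end{equation}
Here $k_y$ is the component across the axis, and $h\le1$ is an even tent function which is positive for $q<|k_y|<2q$ and zero elsewhere. The cutoff $\chi$ equals 1 for $k\le X$ and falls linearly to zero at $k=2X$. We will choose $q$ small and then $X$ large, and $\mathcal K$ is the support of $f$. With $u_j=f_j\sqrt{n_1n_2n_3}/n_j$, a direct expansion shows that the collision integrand in (\ref{kin}) equals
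\begin{multline}
n_1(f_2+f_3)^2-n_2(f_1-f_3)^2-n_3(f_1-f_2)^2\\
+\big[u_1^2+u_2^2+u_3^2-2u_1u_2-2u_1u_3-2u_2u_3\big].
\end{multline}
The key point is that the double strip contains no triad. If $k_{2y}$ and $k_{3y}$ both lie in it, the modulus of their sum is larger than $2q$ or smaller than $q$. One of the $u_j$ is therefore zero, and the bracket is a perfect square. Dropping this square and the forcing, which are both nonnegative, we obtain
\begin{equation}
\frac{d}{dt}\int f^2\ln n\,d^2k\ge\int\big[(W_+-W_-)\,n-2\gamma f^2\big]d^2k,
\label{key}
\end{equation}
where the weights do not depend on the solution:
\begin{align}
W_+(\mathbf k_1)&=\pi\int V^2(f_2+f_3)^2\,\delta(\Delta)\,d^2k_2,\\
W_-(\mathbf k_2)&=2\pi\int\frac{V^2(f_1-f_3)^2}{\partial_x\Delta}\,dy .
\label{Wm}
\end{align}
The last integral runs along the resonant curve of (\ref{jac}). We estimate these weights in three steps.

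(a) {\it The gain is positive near the axis.} Taking $k_2$ and $k_3$ as coordinates gives
\begin{equation}
W_+=\pi\sum_\pm\int\frac{V^2(f_2+f_3)^2}{v_2v_3\sin\theta}\,d\omega_2,
\end{equation}
where the sum is over the two mirror triangles. By Fatou's lemma, $W_+$ is lower semicontinuous. Let $\mathbf k_1\in I$ lie on the axis. Since $Q(k_1/2,k_1/2)>0$, the resonant triangle with $\omega_2=\omega_3$ has a positive height $|k_{2y}|$, which is bounded below on $I$. As $\omega_3$ is lowered the height goes continuously to zero, because (\ref{49}) keeps $k_2$ and $k_3$ above $4/(9k_b)$. For $q$ small enough it therefore crosses the interval $(q,2q)$. There all the angles are $O(q)$, so $J\ge\omega_2\omega_3$ by (\ref{V}) for small $q$. We fix such a $q$. Then $W_+>0$ on the axial part of $I$. By compactness there are $w>0$ and $\alpha>0$ such that $W_+\ge w\omega$ in $I$ for $|\sin\varphi|\le\alpha$. These constants do not depend on $X\ge k_b$.

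(b) {\it The loss is controlled by the energy.} The integrand of (\ref{Wm}) vanishes unless $k_3\le2X$. By (\ref{49}), $W_-=0$ for $k_2<2/(9X)$, and by (\ref{jac}), $W_-$ is continuous. Now let $k_2\to\infty$ with $k_3$ in a fixed annulus. Then $\theta_{12}=O(1/k_2)$, and (\ref{cos}) shows that $\cos\theta$ and $\cos\theta_{13}$ are $O(k_2^{-1/2})$. Equation (\ref{J}) gives $J=O(k_2)$, so $V^2=O(k_2)$, while $\partial_x\Delta\gtrsim k_2^{1/2}$. Such triads thus contribute $O(k_2^{1/2})$ to $W_-$. For $k_2>2X$ we have $f_1=0$, so only $\mathbf k_3\in\mathcal K$ matters and this estimate applies. Hence $W_-/\omega$ is continuous on the plane and tends to zero at infinity. We call $L$ its maximum.

The same bounds hold with $f_1^2+f_3^2$ in place of $(f_1-f_3)^2$. The negative collision terms are therefore integrable when $E$ is finite. This justifies the rearrangement leading to (\ref{key}), with no smoothness of $n$ in $\mathbf k$.

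(c) {\it The loss is small on the axis.} An axial wave $\mathbf k_2$ does not change $k_y$, so $f_1-f_3=h(y)(\chi_1-\chi_3)$. This vanishes unless $q<|y|<2q$, $k_1>X$ and $k_3<2X$. There are two cases, in which the implied constants are independent of $X$.

If $\cos\theta<4/5$, then $k_3=|y|/\sin\theta$ lies between $q$ and $4q$, and $k_2>X-4q$. By (b) the contribution to $W_-$ is $O(k_2^{1/2})=O(\omega_2/X)$.

If $\cos\theta\ge4/5$, let $k_>\ge X/2$ and $k_<$ be the larger and the smaller of $k_2$ and $k_3$. For large $X$ we have $v_>\ge\frac75c_>$, and (\ref{cos}) then gives $c_<>c_>$. As $c^2=k+1/k$, this means $k_<k_><1$, so $k_<<2/X<q$. Since $k_3>q$, the long wave is wave 2. With (\ref{49}) we conclude that $k_3$ is of order $X$ and $k_2$ of order $1/X$. Then $\theta_{13}=O(X^{-2})$, and (\ref{J}) with 2 and 3 exchanged gives $J=O(X)$ and $V^2=O(X^{1/2})$. From $k_1-k_3\ge k_2\cos\theta$ and (\ref{jac}) we get $\partial_x\Delta\gtrsim X^{-3/2}$. Lastly $|\chi_1-\chi_3|\le k_2/X=O(X^{-2})$. The contribution is $O(X^{-2})=O(\omega_2X^{-3/2})$.

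Thus $W_-/\omega=O(1/X)$ on the whole axis, and we fix $X$ so that $W_-/\omega\le\epsilon w/2$ there. By (b) we may reduce $\alpha$ so that $W_-/\omega\le\epsilon w$ whenever $|\sin\varphi|\le\alpha$. For all $\mathbf k$ we then have
\begin{equation}
W_+-W_-\ge w\,\omega\Big[\mathbf 1_I-\epsilon-\frac{1+L/w}{\alpha^2}\sin^2\!\varphi\Big].
\end{equation}
We insert this in (\ref{key}), whose damping term is $4\nu\int k^2f^2d^2k$. For a stationary solution the left side is zero, which gives (\ref{stat}). Otherwise we integrate in time and divide by $\int f^2d^2k$. The average of $\ln n$ with weight $f^2$ is at least $\ln n_0$ initially. At time $T$ it is at most $\ln CE_\perp(T)$, by Jensen's inequality and because $f^2$ is bounded by a multiple of $\omega\sin^2\!\varphi$. This proves (\ref{main}).

To see what this implies, suppose that the band holds at least a fraction $r$ of the energy, and take $\epsilon=r/4$. Suppose also that the waves are strong enough to overcome viscosity, in the sense that $E\ge4C\nu/r$. As long as $E_\perp/E<r/(4C)$, the integrand of (\ref{main}) exceeds $rE/4$, and $E_\perp$ is bounded below by a growing exponential. Such a beam lasts at most a time of order $E^{-1}\ln(E/n_0)$, which is the kinetic time up to a logarithm. In a stationary state, the mean square angle $E_\perp/E$ is at least $r/(4C)$. This bound is independent of the amplitude, the viscosity and the forcing, even if the forcing is strictly collinear. Some condition on the band is needed, since an axial spectrum confined to $k_W<k<\sqrt2$ has no active triad. Note that (\ref{key}) uses only $\mathbf k_1=\mathbf k_2+\mathbf k_3$ and the positivity of $d\mu$. It also holds for resonances broadened in frequency, although we have estimated the weights only for exact ones.

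The order of magnitude is given by a narrow axial band $n=N(k_x)\delta(k_y)$ just above $\sqrt2$. For an oblique pair, the linearized equation is
\begin{equation}
\partial_tn_2=\frac{2\pi V^2N(k_1)}{v_1-v_3\cos\theta_{13}}\,(n_2+n_3)-2\gamma_2n_2,
\end{equation}
and likewise for $n_3$. At the Wilton point, $V^2=k_W^4c/2$ and $v_1-v_3=c/3$. The growth rate is then $\frac{3\pi}{4}\omega_W\beta-2\gamma$, where $\beta=k_1^3N/c$ is the slope variance per unit $\ln k$. For clean water, $\omega_W\simeq62$~s$^{-1}$ and $2\gamma\simeq0.27$~s$^{-1}$, so growth requires $\beta\gtrsim2\times10^{-3}$. The total slope variance in~\cite{AM15} is $6\times10^{-4}$. That experiment is presumably below this threshold, and we do not attribute its isotropy to the instability. The explanation (\ref{crest}) of the crest has no such threshold.

In conclusion, the collinear crest of the bicoherence follows from the geometry of the resonances and does not signal a selection of 1D interactions. In the kinetic regime the ripples depend on oblique triads, and developed turbulence cannot remain collimated. The phase rotation in (\ref{crest}) and the sum rule (\ref{sum}), combined with (\ref{R}), can be tested on existing records. Our bispectrum is a leading order result for deep water, and it does not describe the finite amplitude sweeping of ripples by the lowest modes of a tank. The constants in (\ref{main}) are not optimized and do not imply isotropy, so the bound is compatible with the anisotropic cascades of~\cite{KK}. It does not apply to narrow channels, where the walls quantize $k_y$~\cite{HM}. The actual angular width of a stationary cascade remains to be determined.

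\end{document}
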